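\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Extended Remarks}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Err}{Err}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\g}{\mathfrak{g}}

\title[Divisor Sums over Shifted Sums of Two Squares]{Error Terms for Generalized Divisor Sums over Shifted Sums of Two Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the error term in the asymptotic formula for
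$\sum_{m^2+n^2+h\le X}\sigma_{1-2w}(m^2+n^2+h)$.
Our exponent is unconditional, and for every $w$ in the strip $0<\Re w<1$ with $\Re w\neq\frac12$ it is smaller than the one that Kuan, Lowry-Duda, and Walker obtain under a conjecture.
It also goes past the interpolation between the spectral exponent $\frac23$ and the exponent $\frac13$ of the circle problem.
The main ingredient is an estimate for correlations of Kloosterman sums to nearby moduli.
For $\frac78\le\Re w<1$ we determine the exact exponent of the error term in mean square.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{KLW}, Kuan, Lowry-Duda, and Walker take up a two-variable version of the divisor problem for $n^2+h$ treated by Hooley~\cite{Hooley} and Bykovskii~\cite{Byk}.
For a fixed positive integer $h$ and $0<\Re w<1$, they consider
\[
  S(X)=S(X;w,h):=\sum_{m+h\le X} r_2(m)\,\sigma_{1-2w}(m+h),
\]
where $r_2(m)$ counts representations as a sum of two squares and $\sigma_\nu(n)=\sum_{d\mid n}d^\nu$.
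The main term is a combination of $X$ and $X^{2-2w}$.
They express its coefficients through Eisenstein series, while we will use a singular series.
With $e(z)=e^{2\pi iz}$, put
\[
  \g(c):=\frac1{c^2}\sideset{}{^*}\sum_{b \bmod c}\ \sum_{\mathbf x\in(\Z/c\Z)^2}
  e\Big(\frac{b(|\mathbf x|^2+h)}{c}\Big),
  \qquad
  Z(s):=\pi\zeta(1+s)\sum_{c\ge1}\frac{\g(c)}{c^{1+s}}.
\]
The function $\g$ is multiplicative, and the series converges absolutely for $\Re s>-1$ (see Lemma~\ref{lem:gauss}). Define
\[
  M(X):=Z(2w-1)X+Z(1-2w)\frac{X^{2-2w}}{2-2w},
  \qquad \Err_w(X):=S(X)-M(X),
\]
taking the limit in $w$ when $w=\frac12$.

Suppose that $\Re w\ge\frac12$; the other half of the strip follows by symmetry.
The main theorem of~\cite{KLW} gives an asymptotic formula with error $O(X^{\vartheta+\epsilon})$, where
\begin{equation}\label{eq:KLW}
  \vartheta=\frac{3}{3+2\Re w}\quad\text{unconditionally},
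  \qquad
  \vartheta=\frac{1+2\Re w}{1+4\Re w}\quad\text{conditionally}.
\end{equation}
The condition is a conjectured spectral fourth moment bound in weight $1$.
For related sums twisted by even characters of prime modulus, Cowan~\cite{Cowan} obtains an error term that corresponds to $\vartheta=1/(1+\Re w)$.

Established methods give more than this.
On the line $\Re w=\frac12$, the Kuznetsov formula leads to the exponent $\frac23$, as in the work of Deshouillers--Iwaniec~\cite{DI} and Motohashi~\cite{Motohashi} on the additive divisor problem.
The weight $1$ large sieve needed here was proved by Drappeau~\cite{Drappeau}.
At the other edge of the strip, Tolev's estimate~\cite{Tolev} for the circle problem in progressions yields $\vartheta=\frac43-\Re w$, which tends to $\frac13$.
Using the second method for divisors below $X^{1/3}$ and the first for larger divisors gives the linear interpolation
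\begin{equation}\label{eq:baseline}
  \vartheta=1-\tfrac23\Re w .
\end{equation}
We have not seen~\eqref{eq:baseline} in print, but we regard it as the proper benchmark.
Our main theorem improves on it throughout $\frac12<\Re w<1$.

\begin{theorem}\label{thm:main}
  Let
  \[
    \theta(u):=\max\Big\{\frac{25-18u}{24},\ \frac{15-10u}{16},\ \frac{19-12u}{22},\ \frac13\Big\}.
  \]
  For every positive integer $h$ and every $\epsilon>0$,
  \[
    \Err_w(X)\ll_{h,w,\epsilon}
    \begin{cases}
      X^{\theta(\Re w)+\epsilon}, & \Re w\in[\frac12,1),\\
      X^{1-2\Re w+\theta(1-\Re w)+\epsilon}, & \Re w\in(0,\frac12].
    \end{cases}
  \]
\end{theorem}

The graph of $\theta$ joins the points $(\frac12,\frac23)$, $(\frac56,\frac5{12})$, $(\frac{13}{14},\frac5{14})$, $(\frac{35}{36},\frac13)$, and $(1,\frac13)$.
The exponents compare as follows.
\[
\begin{array}{l|cccc}
  \Re w & 1/2 & 3/4 & 5/6 & 35/36\\ \hline
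  \text{\eqref{eq:KLW}, unconditional} & 0.750 & 0.667 & 0.643 & 0.607\\
  \text{\eqref{eq:KLW}, conditional} & 0.667 & 0.625 & 0.615 & 0.602\\
  \text{interpolation \eqref{eq:baseline}} & 0.667 & 0.500 & 0.444 & 0.352\\
  \text{Theorem \ref{thm:main}} & 0.667 & 0.479 & 0.417 & 0.333
\end{array}
\]
At $w=\frac34$, for instance, the gain over~\eqref{eq:baseline} separates the second main term from the error.

\begin{corollary}
  For every positive integer $h$ and every $\epsilon>0$,
  \[
    \sum_{m^2+n^2+h\le X}\sigma_{-1/2}(m^2+n^2+h)
    =Z(\tfrac12)X+2Z(-\tfrac12)X^{\frac12}+O_{h,\epsilon}\big(X^{\frac{23}{48}+\epsilon}\big).
  \]
\end{corollary}

The poles of the Dirichlet series studied in~\cite{KLW} might suggest that $\Err_w(X)$ has size $X^{1-\Re w}$.
Our second theorem shows that this is false for $\Re w>\frac34$, and it gives the true exponent in mean square for $\Re w\ge\frac78$.

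\begin{theorem}\label{thm:mean}
  Let $\beta(u):=\max\{\frac56-\frac23u,\frac14\}$. If $\frac12\le\Re w<1$, then
  \[
    \frac1X\int_X^{2X}|\Err_w(x)|^2\,dx\ll_{h,w,\epsilon}X^{2\beta(\Re w)+\epsilon}.
  \]
  If $\frac34<\Re w<1$, the left side is $\gg_{h,w}X^{1/2}$ for all large $X$.
  In particular, it equals $X^{1/2+o(1)}$ when $\frac78\le\Re w<1$.
\end{theorem}

To prove these results we transform $\Err_w(X)$ into sums of the shape
\[
  \sum_{m\asymp N}r_2(m)\sum_{q\asymp C}S(h,-m;q)\,e\Big(\frac{2\sqrt{mX}}{q}\Big),
\]
in which $S(h,-m;q)$ is a Kloosterman sum.
The exponent~\eqref{eq:baseline} comes from $C=N=X^{1/3}$, where the Weil bound and the spectral bound coincide.
To get past this point we apply van der Corput's inequality in the \emph{modulus} $q$, followed by Poisson summation in $m$.
This leaves a sum over pairs of primitive vectors $(b,q)$, $(b',q+v)$.
In a basis of $\Z^2$ adapted to the difference of the two vectors, their determinant becomes the modulus and $q$ becomes a smooth variable of summation.
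Weil's bound can then be applied to the sum over $q$.

\begin{remarks}\
\begin{enumerate}
  \item We expect that $\Err_w(X)\ll X^{\max(1-\Re w,1/4)+\epsilon}$ for $\frac12\le\Re w<1$.
  Theorem~\ref{thm:main} does not reach this bound, whose two extremes are analogous to the conjectures in the additive divisor problem and the Gauss circle problem.
  Theorem~\ref{thm:mean} proves it in mean square for $\Re w=\frac12$ and for $\Re w\ge\frac78$.

  \item On the line $\Re w=\frac12$, Theorem~\ref{thm:main} removes the hypothesis from~\cite{KLW}.
  The argument on this line is the standard one, and we claim no new idea there.
  The mean square bound on this line parallels a theorem of Ivi\'c and Motohashi~\cite{IM}.

  \item Several of our tools are familiar.
  Smooth expansions of $\sigma_\nu$ in Ramanujan sums appear in Young~\cite{Young}.
  Cauchy's inequality followed by Poisson summation for a pair of moduli is common in work on shifted convolutions; see for example Munshi~\cite{Munshi}.
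  The differencing in \S\ref{ssec:long} is Heath-Brown's $q$-analogue of van der Corput's method~\cite{HB}.
  The new estimate is Theorem~\ref{thm:corr}.
\end{enumerate}
\end{remarks}

\section*{Outline of Paper}

Section~\ref{sec:dual} reduces the problem to certain dual sums of Kloosterman sums.
We bound these by spectral theory in section~\ref{sec:spectral} and by differencing in the modulus in section~\ref{sec:corr}.
Theorem~\ref{thm:main} is proved in section~\ref{sec:sharp} and Theorem~\ref{thm:mean} in section~\ref{sec:mean}.
An appendix contains two routine computations.

Unless stated otherwise, we assume $\frac12\le\Re w<1$ and write
\[
  \alpha=2w-1,\qquad a=\Re\alpha\in[0,1).
\]
The parameter $X$ is large, and implied constants may depend on $h$, $w$, and $\epsilon$.
The number $\epsilon>0$ is arbitrarily small and may change at each occurrence.
We write $A\lle B$ for $A\ll X^\epsilon B$, and we call a quantity negligible if it is $O(X^{-100})$.
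Finally, $\chi=(\frac{-4}{\cdot})$.

\section{Expressing \texorpdfstring{$\Err_w(X)$}{the error term} through Kloosterman sums}\label{sec:dual}

Fix a smooth function $\eta$ on $(0,\infty)$ with $\eta(y)+\eta(1/y)=1$ and $\eta(y)=0$ for $y\ge2$.
Pairing $d$ with $n/d$ gives
\[
  \sigma_{-\alpha}(n)=\sum_{d\mid n}\kappa(d,n),
  \qquad \kappa(d,y):=\eta\Big(\frac d{\sqrt y}\Big)\big(d^{-\alpha}+(d/y)^{\alpha}\big).
\]
Let $\mathfrak r_c(n)$ be the Ramanujan sum. Since $\mathbf 1_{d\mid n}=d^{-1}\sum_{c\mid d}\mathfrak r_c(n)$, we have
\[
  \sigma_{-\alpha}(n)=\sum_{c\ge1}\frac{\mathfrak r_c(n)}{c}\,\Omega(c,n),
  \qquad \Omega(c,y):=\sum_{j\ge1}\frac{\kappa(cj,y)}{j}.
\]
The function $\Omega$ vanishes for $c\ge2\sqrt y$, and for real $c\ge\frac12$ and $y\ge1$ it satisfies
\begin{equation}\label{eq:Omega}
  c^iy^k\,\partial_c^i\partial_y^k\,\Omega(c,y)\ll_{i,k}c^{-a}\log 2y.
\end{equation}
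The following lemma identifies the main term. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:main-term}
  We have $\pi\sum_c \g(c)\Omega(c,y)/c=M'(y)+O(y^{-\Re w+\epsilon})$ for $y\ge1$.
\end{lemma}

Take a smooth partition of unity $1=\sum_C\omega(c/C)$ on $c\ge1$, with $C=1,2,4,\dots$ and $\omega$ supported in $[\frac12,2]$. Set $\Omega_C(c,y)=\omega(c/C)\Omega(c,y)$.
For a piecewise smooth function $\phi\ll1$ supported in $[X/2,5X]$, define
\[
  \Delta_C[\phi]:=\sum_c\frac1c\Big(\sum_m r_2(m)\mathfrak r_c(m+h)\Omega_C(c,m+h)\phi(m)
  -\pi\g(c)\int\Omega_C(c,y+h)\phi(y)\,dy\Big).
\]
By Lemma~\ref{lem:main-term},
\begin{equation}\label{eq:decomp}
  \int\phi(y)\,d\Err_w(y+h)=\sum_{C\ll\sqrt X}\Delta_C[\phi]+O\big(X^{1-\Re w+\epsilon}\big).
\end{equation}

\subsection{Poisson summation}

Suppose that $\phi$ is smooth. We write $m=|\mathbf x|^2$, split $\mathbf x\in\Z^2$ into classes modulo $c$, and apply Poisson summation.
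The zero frequency cancels the subtracted integral, so that
\begin{equation}\label{eq:poisson}
  \Delta_C[\phi]=\pi\sum_{c}\sum_{n\ge1}\frac{\mathcal A(n;c)}{c^3}
  \int\Omega_C(c,y+h)\phi(y)J_0\Big(\frac{2\pi\sqrt{ny}}c\Big)dy,
\end{equation}
where
\[
  \mathcal A(n;c):=\sum_{\substack{\mathbf n\in\Z^2\\|\mathbf n|^2=n}}\ \sideset{}{^*}\sum_{b\bmod c}\ \sum_{\mathbf x\bmod c}
  e\Big(\frac{b(|\mathbf x|^2+h)+\mathbf n\cdot\mathbf x}{c}\Big).
\]
To evaluate $\mathcal A$ we introduce two families of Kloosterman sums with moduli $q$ divisible by $4$:
\[
  \mathcal K_1(m;4c):=\chi(c)\,S(h,-\overline{16}\,m;c),
  \qquad
  \mathcal K_2(m;q):=\sideset{}{^*}\sum_{b\bmod q}\chi(b)\,e\Big(\frac{h\bar b-mb}{q}\Big).
\]
Here $\mathcal K_1(m;4c)=0$ for even $c$. The next lemma is also proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:gauss}
  For $n\ge0$ we have
  \[
    \mathcal A(n;c)=c\,r_2(n)\times
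    \begin{cases}
      \mathcal K_1(4n;4c), & c\text{ odd},\\
      2(-1)^h\mathcal K_1(n;2c), & c\equiv n\equiv2\bmod4,\\
      2i\,\mathcal K_2(n/4;c), & c\equiv n\equiv0\bmod 4,
    \end{cases}
  \]
  and $\mathcal A(n;c)=0$ otherwise. Moreover $|\g(c)|\le1$ and $\g(c)\ll_h1/c$.
\end{lemma}

Both families can be written in terms of the sums
\[
  \Kl(m;q):=\sideset{}{^*}\sum_{\substack{b\bmod q\\ b\equiv b_0\bmod4}}e\Big(\frac{h\bar b-mb}{q}\Big)
  \qquad(4\mid q,\ b_0=\pm1).
\]
Indeed, $\mathcal K_2$ is the difference of two such sums. For odd $c$ and $b_0=1$, the Chinese remainder theorem gives
\begin{equation}\label{eq:K1}
  \mathcal K_1(m;4c)=\chi(c)\,e\big(c(m-h)/4\big)\Kl(m;4c).
\end{equation}
Detecting the congruence on $b$ with additive characters expresses $\Kl(m;q)$ through the classical sums $S(h,-m+jq/4;q)$.
Weil's bound therefore shows that $\Kl$, $\mathcal K_1$, and $\mathcal K_2$ are all $O(q^{1/2+\epsilon})$, uniformly in $m$.

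\subsection{Dual sums}

Let $1\le C\ll\sqrt X$ and $1\le N\le X^{4}$, and put
\[
  T:=\frac{\sqrt{NX}}{C},\qquad\text{so that}\qquad N\ll T^2 .
\]
By a \emph{dual sum} we mean a function
\begin{equation}\label{eq:dual}
  B(y)=\frac{T^{1/2}}{N}\sum_m\sum_{4\mid q}\nu_m\,\mathcal K(m;q)\,W(m,q,y)\,e\Big(\pm\frac{2\sqrt{my}}q\Big).
\end{equation}
Here $|\nu_m|\le1$ and $\mathcal K\in\{\mathcal K_1,\mathcal K_2\}$. The weight $W$ is smooth, is supported where $m\asymp N$, $q\asymp C$, $y\asymp X$, and satisfies
$m^iq^jy^k\partial_m^i\partial_q^j\partial_y^kW\ll_{i,j,k}1$.
By Weil's bound,
\begin{equation}\label{eq:weil}
  |B(y)|^2\lle C^3T.
\end{equation}

The following reduction allows us to smooth each $\Delta_C$ at a scale $H$ of its own.

\begin{proposition}\label{prop:reduction}
  Let $1\le H\le X/2$. There are $O(\log X)$ dual sums $B$, each with $T\le X^{1+\epsilon}/H$, and a positive measure $\mu$ of bounded mass on $[\frac12,\frac52]$, such that for all $x\in[X,2X]$,
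  \[
    \Delta_C[\mathbf 1_{(x,2x]}]\lle C^{-a}\Big(H+\sum_B\int|B(zx)|\,d\mu(z)\Big).
  \]
\end{proposition}

\begin{proof}
Let $\delta=H/X$. Choose a smooth $\psi\ge0$ that equals $1$ on $[1,2]$, is supported in $[1-\delta,2+\delta]$, and satisfies $\psi^{(j)}\ll_j\delta^{-j}$.
We have $\sum_{c\le2C}|\mathfrak r_c(n)|\le\sum_{c\le 2C}(c,n)\ll Cn^\epsilon$.
Hence replacing $\mathbf 1_{(x,2x]}$ by $\phi(y)=\psi(y/x)$ changes $\Delta_C$ by $\lle C^{-a}H$.

Now apply~\eqref{eq:poisson} and Lemma~\ref{lem:gauss}. In the three cases of the lemma, put $(m,q)=(4n,4c)$, $(n,2c)$, and $(n/4,c)$ respectively.
In each case the Bessel function is $J_0(\lambda\sqrt y)$ with $\lambda=4\pi\sqrt m/q$, and its argument is $\gg1$.
For such arguments,
\begin{equation}\label{eq:bessel}
  J_k(z)=z^{-1/2}\sum_\pm e^{\pm iz}\omega_{k}^\pm(z),\qquad z^j\partial_z^j\omega_k^\pm(z)\ll_{j,k}1 .
\end{equation}
Split the $m$-sum smoothly into dyadic ranges $m\asymp N$.
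Repeated integration by parts shows that the ranges with $T>X^\epsilon/\delta$ are negligible.
In the other ranges we integrate by parts once, using
$J_0(\lambda\sqrt y)=\frac{2}{\lambda}\frac{d}{dy}\big(\sqrt yJ_1(\lambda\sqrt y)\big)$, and we put $y=zx$.
By~\eqref{eq:Omega} and~\eqref{eq:bessel}, the coefficient of $\mathcal K(m;q)e(\pm2\sqrt{my}/q)$ is then a factor $\lle1$ depending only on $m$, times a smooth weight of size
\[
  C^{-a}\cdot C^{-2}\cdot CN^{-1/2}\cdot X^{1/2}T^{-1/2}=C^{-a}\,T^{1/2}N^{-1}.
\]
The claim follows with $d\mu=(\psi(z)+|\psi'(z)|)\,dz$.
\end{proof}

\section{Spectral Bounds for the Dual Sums}\label{sec:spectral}

This section treats large moduli.

\begin{proposition}\label{prop:spectral}
  If $B$ is a dual sum with $T\le X^{1/2}$, then
  \[
    |B(y)|^2\lle XT\qquad\text{and}\qquad \frac1X\int|B(y)|^2\,dy\lle X.
  \]
\end{proposition}

We first record the results that we use.
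The sum $\mathcal K_2(m;q)$ is the Kloosterman sum $S_{\infty\infty}(h,-m;q)$ for $\Gamma_0(4)$ with nebentypus $\chi$.
By~\cite[Lemma~4.3]{Drappeau}, and up to a unimodular factor depending only on $m$, the sum $\mathcal K_1(m;q)$ is $S_{\infty\mathfrak b}(h,-m;q)$ for $\Gamma_0(16)$ with nebentypus $\chi$ and the cusp $\mathfrak b=1$.

For either group, let $\int dj$ denote the sum over an orthonormal basis of weight $1$ Maass cusp forms, together with the Eisenstein integrals $\frac1{4\pi}\sum_{\mathfrak c}\int dt$.
Let $t_j$ be the spectral parameters and $\rho_{j\mathfrak a}(n)$ the Fourier--Whittaker coefficients at the cusp $\mathfrak a$.
Every $t_j$ is real, because the spectrum in weight $1$ lies in $[\frac14,\infty)$; see~\cite[\S4]{DFI}.
For $\varphi\in C_c^\infty(0,\infty)$, the Kuznetsov formula~\cite[Lemma~4.5]{Drappeau} reads
\begin{equation}\label{eq:kuz}
  \sum_q\frac{S_{\infty\mathfrak b}(h,-m;q)}{q}\varphi\Big(\frac{4\pi\sqrt{hm}}q\Big)
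  =\int\check\varphi(t_j)\frac{\sqrt{hm}}{\cosh\pi t_j}\overline{\rho_{j\infty}(h)}\rho_{j\mathfrak b}(-m)\,dj,
\end{equation}
where $\check\varphi(t)=-8i\cosh(\pi t)\int_0^\infty K_{2it}(x)\varphi(x)\,dx/x$.
For $\nu_m$ supported on $m\asymp N$, set
\[
  A_j:=\Big(\frac{h(1+|t_j|)}{\cosh\pi t_j}\Big)^{\frac12}\overline{\rho_{j\infty}(h)},
  \qquad
  D_j:=\frac{\sum_m\nu_m\sqrt m\,\rho_{j\mathfrak b}(-m)}{((1+|t_j|)\cosh\pi t_j)^{1/2}}.
\]
The spectral large sieve~\cite[Proposition~4.7]{Drappeau} gives
\begin{equation}\label{eq:sieve}
  \int_{|t_j|\le U}|D_j|^2\,dj\ll(U^2+N^{1+\epsilon})\sum_m|\nu_m|^2\qquad(U\ge1).
\end{equation}

We also need the local estimate
\begin{equation}\label{eq:local}
  \int_{|t_j-r|\le1}|A_j|^2\,dj\ll1+|r|\qquad(r\in\mathbb R).
\end{equation}
As with the similar bound in~\cite[\S4]{KLW}, we start from~\cite[Proposition~5.2]{DFI}. It states that
\[
  \int\frac{|\rho_{j\infty}(h)|^2\,dj}{\cosh\pi(r-t_j)\cosh\pi(r+t_j)}
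  =\frac{|\Gamma(\frac12+ir)|^2}{4\pi^3h}
  \Big(1-8\pi h\sum_{c}\frac{S_\chi(h,h;c)}{c^2}\int_{-i}^iK_{2ir}\Big(\frac{4\pi hz}{c}\Big)dz\Big),
\]
where $c$ runs over multiples of the level and $z$ over the right half of the unit circle.
From $K_{2ir}(x)=\int_0^\infty e^{-x\cosh u}\cos(2ru)\,du$ we get
\[
  \int_{-i}^iK_{2ir}(xz)\,dz=2i\int_0^\infty\frac{\sin(x\cosh u)}{x\cosh u}\cos(2ru)\,du\ll1+|\log x|.
\]
By Weil's bound the $c$-sum is $O(1)$, uniformly in $r$. Now~\eqref{eq:local} follows by positivity.

\begin{proof}[Proof of Proposition~\ref{prop:spectral}]
Regard $(q/C)W$ as a function of $m$, $y$, and $z=2\sqrt{my}/q\asymp T$, and apply Mellin inversion in $m$ and $y$.
This reduces us to the case $W=(C/q)F(z/T)$, with $\nu_m$ supported on $m\asymp N$ and with $y\asymp X$.
Here $F$ has bounded derivatives and is supported in a fixed compact subset of $(0,\infty)$.

Put $\lambda=\sqrt{y/h}/(2\pi)$ and $\varphi(x)=F(\lambda x/T)e(\pm\lambda x)$. After absorbing unimodular factors into $\nu_m$, formula~\eqref{eq:kuz} gives
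\begin{equation}\label{eq:B-spectral}
  B(y)=\frac{CT^{1/2}}{N}\int\check\varphi(t_j)A_jD_j\,dj .
\end{equation}
Note that $T/\lambda\ll1$.
For $|t|\le1$, integration by parts shows that $\check\varphi(t)\lle T^{-10}$.
By~\eqref{eq:sieve} and~\eqref{eq:local}, this range contributes $\lle CN^{-1/2}\ll X^{1/2}$ to $B(y)$, which is acceptable.

For $|t|>1$ we insert the series
\[
  K_{2it}(x)=\frac12\sum_\pm\sum_{k\ge0}\frac{(-1)^k}{k!}\Gamma(\mp2it-k)\Big(\frac x2\Big)^{\pm2it+2k},
\]
in which $\cosh(\pi t)\Gamma(\mp2it-k)\ll|t|^{-1/2}$.
The resulting integrals in $z=\lambda x$ have phases $\pm2\pi z\pm2t\log z$.
We use the second derivative test when $|t|\asymp T$ and integrate by parts otherwise. This gives
\[
  \check\varphi(t)=\sum_\pm\sum_{k\ge0}\frac{(T/\lambda)^{2k}}{k!}\,y^{\mp it}c_k^\pm(t),
  \qquad c_k^\pm(t)\ll\frac{e^{O(k)}}{T}\Big(1+\frac{|t|}T\Big)^{-10},
\]
with $c_k^\pm$ independent of $y$.
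The sum over $k$ converges rapidly, so it suffices to treat one term $y^{\mp it}c(t)$.

By Cauchy's inequality, \eqref{eq:sieve}, \eqref{eq:local}, and $N\ll T^2$, we have $\int|c(t_j)A_jD_j|\,dj\lle TN^{1/2}$.
Since $C^2T^2=NX$, the first bound follows from~\eqref{eq:B-spectral}.
For the second, we insert a smooth majorant in $y$ and open the square to get
\begin{align*}
  \frac1X\int_{y\asymp X}\Big|\int y^{\mp it_j}c(t_j)A_jD_j\,dj\Big|^2dy
  &\ll\sum_{r\in\Z}\Big(\int_{|t_j-r|\le1}|c(t_j)A_jD_j|\,dj\Big)^2\\
  &\ll\int(1+|t_j|)\,|c(t_j)D_j|^2\,dj\lle TN.
\end{align*}
Multiplying by $C^2T/N^2$ finishes the proof.
\end{proof}

\section{Correlations of Kloosterman Sums to Nearby Moduli}\label{sec:corr}

In this section we prove the following improvement of~\eqref{eq:weil}.

\begin{theorem}\label{thm:corr}
  Let $B$ be a dual sum, let $1\le L\le C$, and put $P=1+TL/C$. Then
  \[
    |B(y)|^2\lle C^3T\big(L^{-1}+\mathcal E_i\big)
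  \]
  for $i=1,2$, and also for $i=3$ if $N\ge CL^2$. Here
  \begin{align*}
    \mathcal E_1&=CP^{3/2}N^{-3/2}+N^{-1/2},\\
    \mathcal E_2&=C^{1/2}PN^{-1}+CP^{3/4}N^{-5/4}+C^{1/2}P^{1/4}N^{-3/4},\\
    \mathcal E_3&=C^{-1/4}+(CTL^3N^{-3})^{1/4}.
  \end{align*}
\end{theorem}

\subsection{Incomplete exponential sums}

All parameters in this subsection are at most a fixed power of $X$.
Call a function $U$ \emph{flat at scale $Y$} if it is supported in an interval of length $O(Y)$ and $U^{(i)}\ll_iX^\epsilon(X^\epsilon/Y)^i$ for all $i\ge0$.
A \emph{wave of scale $Y$ and frequency $P\ge1$} is a function $\Psi=Ue(\varphi)$, where $U$ is flat at scale $Y$, the phase $\varphi$ is real, and on the same interval
\[
  \varphi^{(i)}\ll_iPY^{-i}\quad(i\ge1),\qquad|\varphi''|\gg PY^{-2}.
\]
A flat function is a wave of any frequency $P\le X^\epsilon$, as one sees on multiplying and dividing by a quadratic phase.

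\begin{lemma}\label{lem:completion}
  Let $\Phi$ have period $\ell$, and suppose that
  $|\sum_{z\bmod\ell}\Phi(z)e(jz/\ell)|\le\Lambda\,\ell^{1/2}(j,D,\ell)^{1/2}$ for all $j\in\Z$.
  If $\Psi$ is a wave of scale $Y\gg1$ and frequency $P$, then
  \[
    \sum_{z\in\Z}\Phi(z)\Psi(z)\lle\Lambda\big((\ell P)^{1/2}+Y\ell^{-1/2}(D,\ell)^{1/2}\big).
  \]
\end{lemma}

\begin{proof}
Apply Poisson summation modulo $\ell$.
The second derivative test gives $\widehat\Psi(j/\ell)\lle YP^{-1/2}$, and the terms with $|j|>J=X^\epsilon\ell P/Y$ are negligible.
The term $j=0$ accounts for the second term of the bound.
For the others we use $\sum_{1\le j\le J}(j,\ell)\ll J\ell^\epsilon$.
\end{proof}

Write $\ell^\sharp$ for the product of the prime powers $p^k\,\|\,\ell$ with $k\ge2$. We will use the averages
\begin{equation}\label{eq:averages}
  \sum_{\ell\le Q}\sum_{n\le V}(\ell,n)(\ell^\sharp)^{1/2}\ll(QV)^{1+\epsilon},
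  \qquad
  \sum_{\ell\le Q}\big(\ell^\sharp\,(n,\ell)\big)^{1/2}\ll Q^{1+\epsilon}n^\epsilon .
\end{equation}
Both follow from Rankin's trick. With the weights $(\ell n)^{-1-\epsilon}$ and $\ell^{-1-\epsilon}$ respectively, the Euler factors are $1+O(p^{-1-\epsilon})$, except that in the second sum the factors with $p\mid n$ are $O_\epsilon(1)$.

For integers $g$ and $\ell\neq0$, define
\[
  \Phi_{g,\ell}(x):=\mathbf 1_{(x(x+g),\ell)=1}\;e\Big(\frac{h(\bar x-\overline{x+g})}{\ell}\Big).
\]

\begin{lemma}\label{lem:complete}
  Let $\ell\ge1$ and $\Phi(z)=\Phi_{g,\ell}(x_0+Az)$, where $(A,\ell)$ is a power of $2$. Then
  \begin{align*}
    \sum_{z\bmod\ell}\Phi(z)e(jz/\ell)&\ll\ell^\epsilon\big(\ell\,\ell^\sharp\,(j,g,\ell)\big)^{1/2},\\
    \sum_{z\bmod\ell}\Phi(z+s)\overline{\Phi(z)}e(jz/\ell)&\ll\ell^\epsilon\big(\ell\,\ell^\sharp\,(j,gs,\ell)\big)^{1/2}.
  \end{align*}
  If $4\mid\ell$, the same bounds hold with $z$ restricted to a class modulo $4$.
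\end{lemma}

\begin{proof}
Let $D=g$ in the first sum and $D=gs$ in the second.
Factor the sums by the Chinese remainder theorem, and bound trivially the factors at primes dividing $2h\ell^\sharp(j,D)$.
At any other prime $p\mid\ell$ we have an exponential sum over $\mathbb F_p$ in the variable $x=x_0+Az$.
Its phase is a rational function of bounded degree whose poles are all simple.
If $p\nmid j$, there is a pole at infinity.
If $p\mid j$, then $p\nmid D$ and there is a pole at $x=0$, since the residue there is a unit times $1$ or $2$.
The local sum is therefore $O(\sqrt p)$ by Weil's theorem~\cite{Weil}.
\end{proof}

\begin{lemma}\label{lem:incomplete}
  Let $\Phi$ be as in Lemma~\ref{lem:complete}, with $g\ge1$. Let $\Psi$ be a wave of scale $Y$ and frequency $P$, where $1\ll Y\ll C$. Then
  $\sum_z\Phi(z)\Psi(z)\lle(g\ell^\sharp)^{1/2}\mathcal S_i(\ell,P)$ for $i=1,2$, where
  \[
    \mathcal S_1(\ell,P)=(\ell P)^{1/2}+C\ell^{-1/2},
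    \qquad
    \mathcal S_2(\ell,P)=(CP)^{1/2}+C^{1/2}\ell^{1/4}+C\ell^{-1/4}.
  \]
\end{lemma}

\begin{proof}
The case $i=1$ is immediate from the two preceding lemmas.
For $i=2$, the trivial bound suffices if $P\ge Y$.
Otherwise let $R=\lfloor Y/P\rfloor$. Van der Corput's inequality gives
\[
  \Big|\sum_z\Phi(z)\Psi(z)\Big|^2\ll\frac YR\sum_{0\le s<R}
  \Big|\sum_z\Phi(z+s)\overline{\Phi(z)}\,\Psi(z+s)\overline{\Psi(z)}\Big|.
\]
The function $\Psi(z+s)\overline{\Psi(z)}$ is flat at scale $Y$.
We bound the term $s=0$ trivially and the others by Lemmas~\ref{lem:completion} and~\ref{lem:complete}.
After averaging $(s,\ell)$ over $s$, the right side is
$\lle YP+Y(g\ell^\sharp)^{1/2}(\ell^{1/2}+Y\ell^{-1/2})$, which suffices.
\end{proof}

\subsection{Differencing in the modulus}

We now begin the proof of Theorem~\ref{thm:corr}.
Split the sum~\eqref{eq:dual} into classes $q\equiv q_0\bmod16$, where $4\mid q_0$.
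By~\eqref{eq:K1} and the remark before it, we may replace $\mathcal K$ by $\Kl$ on each class.
Fix $y$, put $\xi=\pm2\sqrt y$, and write
\[
  G(m,q)=\Kl(m;q)W(m,q,y)e\Big(\frac{\xi\sqrt m}q\Big),
  \qquad
  \mathcal R(v)=\sum_{q\equiv q_0\,(16)}\ \sum_mG(m,q)\overline{G(m,q+v)}.
\]
We remove $\nu_m$ by Cauchy's inequality and apply van der Corput's inequality, with $\lfloor L\rfloor$ shifts, to the sum over $q$.
We sum over $m$ before taking absolute values. Since $\mathcal R(0)\lle NC^2$, we obtain
\begin{equation}\label{eq:vdc}
  |B(y)|^2\lle C^3T\Big(\frac1L+\frac1{LNC^2}\sum_{\substack{0<v<16L\\16\mid v}}|\mathcal R(v)|\Big).
\end{equation}

Write $q'=q+v$ and $U(m,q)=W(m,q,y)\overline{W(m,q',y)}$.
Opening both Kloosterman sums and applying Poisson summation in $m$ gives
\begin{equation}\label{eq:pairs}
  \mathcal R(v)=\sum_{q\equiv q_0\,(16)}\ \sum_{(b,b')}
  e\Big(\frac{h\bar b}q-\frac{h\overline{b'}}{q'}\Big)I_{b'q-bq'}(q),
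\end{equation}
where
\[
  I_k(q):=\int_0^\infty U(m,q)\,e\Big(\frac{\xi v\sqrt m+km}{q(q+v)}\Big)dm .
\]
In~\eqref{eq:pairs}, the pair $(b,b')$ runs over $\Z^2/\Z(q,q')$, subject to $(b,q)=(b',q')=1$ and $b\equiv b'\equiv b_0\bmod4$.

\begin{lemma}\label{lem:integral}
  Let $V<v\le2V\ll C$, and put $P_V=1+TV/C$ and $Q=C^2P_V/N$.
  The terms with $|k|>X^\epsilon Q$ contribute negligibly to~\eqref{eq:pairs}.
  For every other $k$, either $I_k$ is negligible or $P_V^{1/2}N^{-1}I_k$ is a wave of scale $C$ and frequency $P_V$.
\end{lemma}

\begin{proof}
The two terms of the phase have sizes $TV/C$ and $|k|N/C^2$, so the first claim follows from integration by parts.
If $TV/C\le X^\epsilon$ and $|k|\le X^\epsilon Q$, then both terms are $\lle1$ and $N^{-1}I_k$ is flat.

Suppose that $TV/C>X^\epsilon$. Then $I_k$ is negligible unless $|k|\asymp Q$, in which case $u_0=-\xi v/(2k)$ satisfies $|u_0|\asymp\sqrt N$.
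Substituting $\sqrt m=u_0+s\sqrt{qq'}/C$ completes the square:
\[
  I_k(q)=e\Big(-\frac{ku_0^2}{q(q+v)}\Big)\,N^{1/2}\int\widetilde U(s,q)\,e\Big(\frac{ks^2}{C^2}\Big)ds .
\]
Here $\widetilde U$ is supported where $s\ll\sqrt N$ and $q\asymp C$, and $\partial_s^i\partial_q^j\widetilde U\ll N^{-i/2}C^{-j}$.
By the second derivative test, the $j$-th derivative in $q$ of the last integral is $\ll C|k|^{-1/2}C^{-j}\asymp(N/P_V)^{1/2}C^{-j}$.
Since $|k|u_0^2\asymp C^2P_V$, the phase in front has the required derivatives.
\end{proof}

\subsection{Pairs of primitive vectors}

We next change basis in~\eqref{eq:pairs}.
Let $g=(b'-b,v)$ and $v=gv_0$. Choose $\gamma\in\SL(2,\Z)$ whose first column is $((b'-b)/g,v_0)^{\mathsf T}$, and let $(v_0,t)$ be its bottom row.
There are then integers $x$ and $\ell$ such that
\[
  \binom bq=\gamma\binom x\ell,\qquad\binom{b'}{q'}=\gamma\binom{x+g}\ell .
\]
In particular,
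\[
  q=v_0x+t\ell,\qquad b'q-bq'=g\ell .
\]
The two vectors are primitive exactly when $(x(x+g),\ell)=1$.
We have $\ell\neq0$, since reduced fractions with different denominators are distinct.

If $x\bar x\equiv1\bmod\ell$, then the matrix
$\gamma\left(\begin{smallmatrix}x&(x\bar x-1)/\ell\\ \ell&\bar x\end{smallmatrix}\right)\in\SL(2,\Z)$ has first column $(b,q)^{\mathsf T}$ and lower right entry $(q\bar x-v_0)/\ell$.
Thus $\bar b/q\equiv\bar x/\ell-v_0/(\ell q)\bmod1$. The same argument applies to $(b',q')$, and we find that
\begin{equation}\label{eq:reciprocity}
  e\Big(\frac{h\bar b}q-\frac{h\overline{b'}}{q'}\Big)=\Phi_{g,\ell}(x)\,e\Big(-\frac{hv_0v}{\ell q(q+v)}\Big).
\end{equation}
The $j$-th derivative in $q$ of the last factor is $O(C^{-j})$, so this factor can be absorbed into the wave of Lemma~\ref{lem:integral}.

The bottom row of $\gamma$ determines $\gamma$ up to left multiplication by powers of $(\begin{smallmatrix}1&1\\0&1\end{smallmatrix})$, and this corresponds exactly to translating $(b,b')$ by multiples of $(q,q')$.
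Our choice of $\gamma$ was unique up to right multiplication by the same matrices, which translates $(x,t)$ by multiples of $(\ell,-v_0)$.
So for given $g$ and $\ell$, the terms of~\eqref{eq:pairs} are indexed by
\[
  (x,t)\in\Z^2/\Z(\ell,-v_0),\qquad(t,v_0)=1,
\]
subject to $q\equiv q_0\bmod16$ and $b\equiv b'\equiv b_0\bmod4$.
These congruences depend only on $(x,t)$ modulo $16$.
Indeed, two elements of $\SL(2,\Z/16\Z)$ with the same bottom row differ by a translation on the left. This changes $b$ and $b'$ by multiples of $q$ and $q'$, which are divisible by $4$.

We now cut this index set into lines on which $q$ runs through an arithmetic progression.
Sum instead over $\Z^2/16\Z(\ell,-v_0)$, which counts every term $16$ times.
Fix the class of $(x,t)$ modulo $16$, and remove the condition $(t,v_0)=1$ by M\"obius inversion over $d\mid(t,v_0)$.
For each $d\mid v_0$ we are left with $O(1)$ sums over sets of the form
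\[
  x=x_0+16x_1,\qquad t=t_0+16d\,t_1,\qquad(x_1,t_1)\in\Z^2/\Z(\ell,-v_0/d).
\]
Let $f=(\ell,v_0/d)$, and choose integers $A,A'$ with $Av_0/d+A'\ell=f$.
This only prescribes $A$ as a unit modulo $\ell/f$, so we may arrange that $(A,\ell)=1$.
The vectors $(A,A')$ and $f^{-1}(\ell,-v_0/d)$ form a basis of $\Z^2$. Hence the points
\[
  (x_1,t_1)=z(A,A')+\frac nf\,(\ell,-v_0/d),\qquad z\in\Z,\quad0\le n<f,
\]
represent each class once.
For fixed $n$ we have $x=x_n+16Az$ and $q=q_1+16dfz$, where $x_n$ and $q_1$ do not depend on $z$.

By~\eqref{eq:reciprocity} and Lemma~\ref{lem:integral}, the sum over $z$ is negligible or equals $NP_V^{-1/2}$ times a sum of the kind treated in Lemma~\ref{lem:incomplete}, with scale $C/(df)\gg1$ and frequency $P_V$.
(For $\ell<0$ we take complex conjugates.)
For given $g$, $v_0$, and $\ell$ there are $\lle(\ell,v_0)$ such sums. Therefore, for $i=1,2$ and up to a negligible error,
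\[
  \sum_{\substack{V<v\le2V\\16\mid v}}|\mathcal R(v)|
  \lle\frac N{P_V^{1/2}}\sum_{g\le2V}\ \sum_{v_0\le2V/g}\ \sum_{1\le\ell\le X^\epsilon Q/g}
  (\ell,v_0)(g\ell^\sharp)^{1/2}\mathcal S_i(\ell,P_V).
\]
Apply~\eqref{eq:averages} on dyadic ranges of $\ell$.
Every power of $\ell$ in $\mathcal S_i$ has exponent at least $-\frac12$, so the two inner sums are $\lle g^{-1}VQ\,\mathcal S_i(Q,P_V)$.
Since $Q=C^2P_V/N$ and $V\ll L$, it follows that
\[
  \frac1{LNC^2}\sum_{\substack{V<v\le2V\\16\mid v}}|\mathcal R(v)|\lle\frac{P_V^{1/2}}N\,\mathcal S_i\Big(\frac{C^2P_V}N,P_V\Big).
\]
The right side is $\mathcal E_i$ with $P_V$ in place of $P$.
As $P_V\ll P$, summing over dyadic $V$ in~\eqref{eq:vdc} proves Theorem~\ref{thm:corr} for $i=1,2$.

\subsection{Long dual sums}\label{ssec:long}

Suppose now that $N\ge CL^2$. Write $\mathcal R(v)=\sum_q\mathcal R_q$, where
\[
  \mathcal R_q=\sum_m\Kl(m;q)\overline{\Kl(m;q')}\,\Psi(m),
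  \qquad\Psi(m)=U(m,q)\,e\Big(\frac{\xi v\sqrt m}{qq'}\Big).
\]
Let $R=\lfloor L^2\rfloor$, so that $Rq'\ll N$.
The shifts $m\mapsto m+sq'$ leave $\Kl(m;q')$ unchanged. Averaging over $0\le s<R$ and applying Cauchy's inequality, we get
\[
  |\mathcal R_q|^2\lle\frac{NC}R\sum_{0\le s<R}
  \Big|\sum_m\Kl(m+sq';q)\overline{\Kl(m;q)}\,\Psi(m+sq')\overline{\Psi(m)}\Big|.
\]
For $s=0$ the inner sum is $\lle NC$.
For $s\ge1$, the function $\Psi(m+sq')\overline{\Psi(m)}$ is a wave of scale $N$ and frequency $1+Tvs/N$. Moreover,
\[
  \sum_{m\bmod q}\Kl(m+sq';q)\overline{\Kl(m;q)}\,e\Big(\frac{jm}q\Big)
  =q\,\mathbf 1_{4\mid j}\sum_{\substack{b\bmod q\\b\equiv b_0\,(4)}}\Phi_{-j,q}(b)\,e\Big(-\frac{svb}q\Big).
\]
By Lemma~\ref{lem:complete} this is $\lle q\,(q\,q^\sharp\,(j,sv,q))^{1/2}$.
Lemma~\ref{lem:completion} then bounds the inner sum by
\[
  \lle C\big(q^\sharp\,(sv,q)\big)^{1/2}\Big(C^{1/2}+(CTL^3/N)^{1/2}+NC^{-1/2}\Big).
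\]
We sum over $q$ using~\eqref{eq:averages}. Since $N\ge C$, this gives
\[
  |\mathcal R(v)|^2\ll C\sum_q|\mathcal R_q|^2\lle N^2C^4\big(L^{-2}+\mathcal E_3^2\big).
\]
Together with~\eqref{eq:vdc}, this proves the case $i=3$ of Theorem~\ref{thm:corr}. \qed

\section{Pointwise Bounds for the Error Term}\label{sec:sharp}

We now combine these estimates. Define
\[
  E=E(C):=
  \begin{cases}
    X^{1/3}C^{17/18}, & 1\le C\le X^{3/11},\\
    X^{5/14}C^{6/7}, & X^{3/11}\le C\le X^{5/16},\\
    X^{5/12}C^{2/3}, & X^{5/16}\le C\le X^{3/8},\\
    X^{2/3}, & X^{3/8}\le C\ll X^{1/2}.
  \end{cases}
\]
The formulas agree at the endpoints.
For comparison, \eqref{eq:weil} and Proposition~\ref{prop:spectral} alone give the next proposition with $\min(X^{1/3}C,X^{2/3})$ in place of $E$, and this leads to~\eqref{eq:baseline}.

\begin{proposition}\label{prop:pointwise}
  For $x\in[X,2X]$ we have $\Delta_C[\mathbf 1_{(x,2x]}]\lle C^{-a}E(C)$.
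\end{proposition}

\begin{proof}
Take $H=E$ in Proposition~\ref{prop:reduction}. We must show that $B(y)\lle E$ for every dual sum with $T\lle X/E$.
For $C\ge X^{3/8}$ this follows from Proposition~\ref{prop:spectral}.
In the other ranges, put
\[
  \tau=\frac{TE}X\lle1,\qquad N_0=\frac{XC^2}{E^2},\qquad L_0=\frac{XC^3}{E^3}\le C .
\]
Then $N=\tau^2N_0$ and $C^3T=\tau L_0E^2$.
If $\tau L_0\le1$, the bound~\eqref{eq:weil} suffices.
Otherwise we apply Theorem~\ref{thm:corr} with $L=\min(\tau L_0,C)$. We have $L\le\tau L_0\lle L$, and hence
\[
  \frac{C^3T}L\lle E^2,\qquad\frac{TL}C\le\Big(\frac{\tau N_0}C\Big)^2\lle\frac{TL}C .
\]
It remains to consider the term $C^3T\mathcal E_i=\tau L_0\mathcal E_iE^2$.

\emph{Case 1: $C\le X^{3/11}$.}
Here $L_0=C^{1/6}$ and $N_0=X^{1/3}C^{1/9}\ge C^{4/3}$. Thus $N\ge CL^2$, and
\[
  \tau L_0\mathcal E_3\le\tau L_0C^{-1/4}+\big(\tau^2L_0^6/N_0\big)^{1/4}\lle1 .
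\]

\emph{Case 2: $X^{3/11}\le C\le X^{5/16}$.}
Here $N_0=(XC)^{2/7}$ lies between $C$ and $C^{4/3}$, and $L_0=C^{1/2}N_0^{-1/4}$.
If $TL\le C$, then $\tau L_0\lle CL_0/N_0=C^2/E\le1$, and~\eqref{eq:weil} suffices.
Otherwise $P\ll(\tau N_0/C)^2$, so that
\[
  \mathcal E_2\ll N_0C^{-3/2}+\tau^{-1}N_0^{1/4}C^{-1/2}+\tau^{-1}N_0^{-1/4}\lle(\tau L_0)^{-1}.
\]

\emph{Case 3: $X^{5/16}\le C\le X^{3/8}$.}
Here $L_0=C^2N_0^{-3/2}$, so $C(TL/C)^{3/2}N^{-3/2}\le L_0^{-1}$. Using $N=T^2C^2/X$, we find that
\[
  C^3T\mathcal E_1\lle E^2+CX^{3/2}T^{-2}+C^2X^{1/2}.
\]
The last term is at most $E^2=X^{5/6}C^{4/3}$, and so is the middle term if $T\ge X^{1/3}C^{-1/6}$.
For smaller $T$, the geometric mean of~\eqref{eq:weil} and Proposition~\ref{prop:spectral} gives $|B(y)|^2\lle C^{3/2}X^{1/2}T\le E^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $C^{-a}E(C)$ attains its maximum at one of $C=X^{3/8}$, $X^{5/16}$, $X^{3/11}$, $1$.
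The corresponding exponents of $X$ are
\[
  \frac23-\frac{3a}8,\qquad\frac58-\frac{5a}{16},\qquad\frac{13}{22}-\frac{3a}{11},\qquad\frac13 .
\]
As $a=2\Re w-1$, the largest of these is $\theta(\Re w)$, which exceeds $1-\Re w$.
By~\eqref{eq:decomp} and Proposition~\ref{prop:pointwise},
\[
  \Err_w(2X+h)-\Err_w(X+h)\lle X^{\theta(\Re w)}.
\]
Summing over dyadic ranges proves the theorem for $\Re w\ge\frac12$.

For $\Re w<\frac12$, the identity $\sigma_{1-2w}(n)=n^{1-2w}\sigma_{2w-1}(n)$ and the definition of $M$ give
$d\Err_w(y)=y^{1-2w}\,d\Err_{1-w}(y)$.
The remaining case follows by partial summation.
\end{proof}

\section{The Error Term in Mean Square}\label{sec:mean}

We prove the two halves of Theorem~\ref{thm:mean} separately.

\subsection*{The upper bound}

Let $\|\Delta_C\|$ denote the root mean square of $\Delta_C[\mathbf 1_{(x,2x]}]$ over $x\in[X,2X]$.
For $C>X^{1/3}$, take $H=X^{1/2+\epsilon}$ in Proposition~\ref{prop:reduction}, so that $T\le X^{1/2}$.
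Proposition~\ref{prop:spectral} and Minkowski's inequality give $\|\Delta_C\|\lle C^{-a}X^{1/2}\le X^{1/2-a/3}$.

For $C\le X^{1/3}$, take $H=1$. After splitting a dual sum $B$ into $O(1)$ pieces, we may assume that $m$ and $q$ lie in dyadic intervals.
Open the square in $\int|B(y)|^2dy$ and integrate by parts.
Only quadruples with
\[
  \big|(m_1/m_2)^{1/2}-q_1/q_2\big|\le X^\epsilon/T
\]
contribute more than a negligible amount.
By a lemma of Fouvry and Iwaniec~\cite[Lemma~1]{FI}, the number of quadruples for which the left side is at most $\delta$ is $O(NC\log 2NC+\delta N^2C^2)$.
With Weil's bound, we obtain
\[
  \frac1X\int|B(y)|^2dy\lle\frac{CT}{N^2}\Big(NC+\frac{N^2C^2}T\Big)\le CX^{1/2}+C^3 .
\]
Hence $\|\Delta_C\|\lle C^{1/2-a}X^{1/4}+C^{3/2-a}\ll X^{1/4}+X^{1/2-a/3}$.

Now $\frac12-\frac a3=\frac56-\frac23\Re w\ge1-\Re w$.
By~\eqref{eq:decomp}, the function $\Err_w(2x+h)-\Err_w(x+h)$ has root mean square $\lle X^{\beta(\Re w)}$ on $[X,2X]$.
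Replacing $x$ by $x/2,x/4,\dots$ and applying Minkowski's inequality gives the upper bound.

\subsection*{The lower bound}

Let $a>\frac12$. As in the classical circle problem, we test the error term against a single frequency.
Fix a smooth $F\ge0$, supported in $[\frac54,\frac74]$ and not identically zero, and put
\[
  \phi(y)=F(y/X)e(\sqrt y),\qquad\mathcal I=\int\phi(y)\,d\Err_w(y+h).
\]
We have $\int|\phi'|^2\ll1$, so integration by parts and Cauchy's inequality give
$|\mathcal I|^2\ll\int_X^{2X}|\Err_w(x)|^2dx$.
It suffices to show that $|\mathcal I|\gg X^{3/4}$.

We evaluate $\mathcal I$ by~\eqref{eq:decomp} and~\eqref{eq:poisson}.
By~\eqref{eq:bessel} and integration by parts, the terms with $|\sqrt n/c-1|>X^{\epsilon-1/2}$ are negligible.
For each $c$ there are $\lle c^2X^{-1/2}$ remaining values $n\neq c^2$, and each contributes $\lle c^{-3/2-a}X^{3/4}$.
Their total over $c\ll\sqrt X$ is $\lle X^{1-a/2}$, which is $o(X^{3/4})$.

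For $n=c^2$, Lemma~\ref{lem:gauss} gives $\mathcal A(c^2;c)=r_2(c^2)\mathcal A(0;c)=r_2(c^2)c^2\g(c)$.
We also have $\Omega(c,y)\ll c^{-a}$, and $\Omega(c,y)\to\zeta(1+\alpha)c^{-\alpha}$ as $y\to\infty$.
By dominated convergence and the asymptotic formula for $J_0$, there is a constant $c_F\neq0$ such that
\[
  \lim_{X\to\infty}X^{-3/4}\,\mathcal I=c_F\,\zeta(1+\alpha)\prod_p\Big(1+\sum_{j\ge1}\frac{r_2(p^{2j})}4\,\frac{\g(p^j)}{p^{j(1+\alpha)}}\Big).
\]
The product converges absolutely.
Since $|\g|\le1$, the sum over $j$ has modulus at most $\sum_j2^{-3j/2}<1$ if $p\not\equiv1\bmod4$, and at most $\sum_j(2j+1)5^{-3j/2}<1$ if $p\equiv1\bmod 4$.
The limit is therefore nonzero, and Theorem~\ref{thm:mean} follows. \qed

\appendix

\section{Gauss Sums and the Main Term}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
For $(b,c)=1$, let $\mathcal G=\sum_{\mathbf x\bmod c}e((b|\mathbf x|^2+\mathbf n\cdot\mathbf x)/c)$ and $n=|\mathbf n|^2$.
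This is a product of two quadratic Gauss sums. Their classical evaluation gives
\[
  \mathcal G=
  \begin{cases}
    \chi(c)\,c\,e(-\overline{4b}\,n/c), & c\text{ odd},\\
    4\chi(c_1)\,c_1\,e(-\overline{8b}\,n/c_1), & c=2c_1,\ c_1\text{ odd, both entries of $\mathbf n$ odd},\\
    2i\chi(b)\,c\,e(-\bar b\,(n/4)/c), & 4\mid c,\text{ both entries of $\mathbf n$ even},
  \end{cases}
\]
and $\mathcal G=0$ otherwise.
The two parity conditions are equivalent to $n\equiv2$ and $n\equiv0\bmod4$.
We multiply by $e(hb/c)$ and sum over $b$, noting in the second case that $e(hb/c)=(-1)^he(\bar2hb/c_1)$.
This gives the stated formula.

Since $\mathcal A(0;c)=c^2\g(c)$, we have $\g(c)=\chi(c)\mathfrak r_c(h)/c$ for odd $c$, and $\g(c)=0$ for $c\equiv2\bmod4$. For $4\mid c$,
\[
  \g(c)=\frac{2i}c\sideset{}{^*}\sum_{b\bmod c}\chi(b)e\Big(\frac{hb}c\Big)=\frac{\mathfrak r_c(h+c/4)-\mathfrak r_c(h-c/4)}c .
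\]
Trivial estimation gives $|\g(c)|\le1$, and the inequality $|\mathfrak r_c(n)|\le(n,c)$ gives $|\g(c)|\le8h/c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main-term}]
The Mellin transform $\tilde\eta(s)=-s^{-1}\int_0^\infty\eta'(y)y^s\,dy$ decays rapidly in vertical strips.
Its only pole is at $s=0$, with residue $1$, and it is odd because $\eta(y)+\eta(1/y)=1$.
By Mellin inversion,
\[
  \pi\sum_c\frac{\g(c)}c\Omega(c,y)
  =\frac1{2\pi i}\int_{(2)}\tilde\eta(s)\,y^{s/2}\big(Z(s+\alpha)+y^{-\alpha}Z(s-\alpha)\big)\,ds .
\]
Suppose that $\alpha\neq0$. Move the first term to $\Re s=-1-a+\epsilon$ and the second to $\Re s=-1+a+\epsilon<0$.
Both shifted integrals are $O(y^{-(1+a)/2+\epsilon})$, and $(1+a)/2=\Re w$.
The residues at $s=-\alpha$ and $s=\alpha$ cancel because $\tilde\eta$ is odd.
The residues at $s=0$ sum to $Z(\alpha)+Z(-\alpha)y^{-\alpha}=M'(y)$.
The estimate is uniform for $\alpha$ near $0$, so it also holds at $\alpha=0$.
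\end{proof}

\end{document}
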